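\documentclass[12pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{enumerate}
\usepackage{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newcommand{\lb}{\underline{b}}
\newcommand{\ub}{\overline{b}}
\newcommand{\E}{\mathbb{E}}

\title{Incentive Efficient Equilibria of Large Double Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{wilson1985} showed that large sealed-bid double auctions are interim incentive efficient, provided that they have equilibria whose derivatives stay bounded as the market grows. We remove this proviso. With independent private values, smooth positive densities and a bounded ratio between the numbers of buyers and sellers, every sufficiently large $k$-double auction has a symmetric equilibrium that is exactly incentive efficient. When the densities are log-concave, smooth equilibria with uniformly bounded derivatives exist. Efficiency is not a property of all equilibria: if both sides influence the price, every large auction also has a nearly truthful symmetric equilibrium that another mechanism improves upon for every type of every trader.
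\end{abstract}

\newpage
\section{Introduction}
\begin{quote}
\textit{``\ldots there is no other trading rule that is sure to be preferred by each agent, whatever his preferences.''}

Robert Wilson, abstract of ``Incentive Efficiency of Double Auctions,'' 1985.
\end{quote}

This paper asks whether traders in a large double auction, each knowing their own value, could all be made better off by a different institution. In the $k$-double auction, buyers and sellers submit sealed bids and trade at a market-clearing price, with $k\in[0,1]$ locating the price in the interval of clearing prices. The rules make no reference to the distribution of values. A mechanism designer can use that distribution, and one might expect the designer to do better.

\citet{wilson1985} gave the classic argument that the designer cannot. With sufficiently many traders, the double auction is interim incentive efficient in the sense of \citet{holmstrom1983}. This is an exact statement about finite markets, but it is a conditional one. It assumes symmetric equilibria in differentiable strategies whose derivatives are bounded uniformly in the size of the market. Later work has proved that equilibria with trade exist and are close to truthful. As far as we know, it has neither verified Wilson's hypothesis nor obtained his conclusion without it when both sides influence the price.

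Does a large double auction have an incentive efficient equilibrium? We show that it does, for all smooth positive densities and every $k$, as long as the two sides of the market are of comparable size (Theorem \ref{thm_existence}). No assumption is made about equilibrium behavior. Under a single-crossing condition, the equilibrium can be taken to be smooth on the types that trade, with uniformly bounded derivatives (Theorem \ref{thm_smooth}). The condition holds if the densities are log-concave, and also if values and costs have the same distribution (Corollary \ref{cor_logconcave}).

Is every equilibrium with trade incentive efficient in a large market? It is not. For $0<k<1$, the same auctions have symmetric equilibria in strictly increasing, nearly truthful strategies that all types of all traders would strictly prefer to abandon (Theorem \ref{thm_dominated}). Convergence to truthful bidding therefore cannot deliver Wilson's conclusion.

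What separates the two kinds of equilibria is the \emph{overlap} between the bids of buyers and those of sellers. A minimum amount of overlap is necessary for efficiency (Theorem \ref{thm_necessary}), and nearly complete overlap is sufficient when bids are nearly truthful (Theorem \ref{thm_sufficient}). Overlap can fail because the two sides may take turns along the price line, in a pattern that we call a \emph{cycle}. Many cycles destroy efficiency. A sparing use of them is what allows us to prove existence, since cycles can join solutions of the first-order conditions that would otherwise miss each other.

Two earlier papers are especially close to our arguments; others are discussed in Section \ref{sec_literature}. Certifying efficiency by welfare weights under which virtual values are a common increasing function of bids is the idea of \citet{wilson1985}. We add the observation that this function can ignore a small set of badly behaved bids and, mainly, we construct the equilibria. \citet{leininger1989} found step-function equilibria with one buyer and one seller. Their equilibria rest on atoms in the bid distributions, which competition on the same side of the market tends to break. Cycles are an atomless counterpart that survives such competition.

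We begin with an example of a cycle.

\section{An Introductory Example}\label{sec_example}

There are two buyers and two sellers, values and costs are uniform on $[0,1]$, and $k=1/2$. Let $v(b)$ be the value of the buyer who bids $b$, and $c(b)$ the cost of the seller who bids $b$. Consider a short interval of bids near $b=1/2$, with $v\approx2/3$ and $c\approx1/3$. For this illustration we treat these numbers as constant. By Lemma \ref{lem_equilibrium} below, the gains of the marginal buyer and the marginal seller from raising their bids are proportional to
\[
4v'+10c'-9\qquad\text{and}\qquad 9-10v'-4c',
\]
respectively. Both vanish when $v'=c'=9/14$. This is the smooth solution, in which the two sides bid throughout the interval.

Table \ref{tab_cycle} shows another arrangement. Only buyers bid in the first part of the interval, nobody bids in the second, and only sellers bid in the third.

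\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
 & Buyers' phase & Pause & Sellers' phase\\ \hline
Share of the interval & $2/7$ & $3/7$ & $2/7$\\
$(v',c')$ & $(9/4,0)$ & $(0,0)$ & $(0,9/4)$\\
Buyer's marginal gain & $0$ & $-9$ & $27/2$\\
Seller's marginal gain & $-27/2$ & $9$ & $0$\\ \hline
\end{tabular}
\caption{A cycle}\label{tab_cycle}
\end{table}

A buyer who raises their bid through the pause only pushes up the price. By continuing through the sellers' phase, the buyer recovers exactly this loss. The buyer is thus indifferent between the two ends of the range in which no buyer bids, and prefers them to its interior. The same is true of the seller. The pattern is sustainable because a trader's incentive to outbid depends more on the density of bids from the other side than on the density from their own.

The average slopes are again $9/14$, so a sequence of short cycles is almost indistinguishable from the smooth solution. Yet buyers and sellers never bid in the same range, and we will see that this matters for efficiency.

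Section \ref{sec_model} sets out the model and the equilibrium conditions. Sections \ref{sec_necessary} and \ref{sec_sufficient} relate efficiency to overlap. Section \ref{sec_large} contains the main results, and Section \ref{sec_discussion} discusses them. All proofs are in the Appendix.

\section{Modeling the Double Auction}\label{sec_model}

\subsection{The Model}

There are $m\geq2$ buyers, each wanting one unit of a good, and $n\geq2$ sellers, each owning one unit. Let $N=m+n$. Traders are risk neutral and their types are independent and private. Buyers' values have distribution $G$ and sellers' costs have distribution $F$. Both are supported on $[0,1]$, where their densities $g$ and $f$ are positive and twice continuously differentiable.

In the \emph{$k$-double auction}, each trader submits a bid in $[0,1]$. Order the bids as $b_{(1)}\leq\dots\leq b_{(N)}$. The $n$ highest bidders end up with the units, ties being broken at random, and all trades take place at the price $(1-k)b_{(m)}+kb_{(m+1)}$. Equilibrium means Bayesian Nash equilibrium.

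A \emph{mechanism} is a Bayesian incentive compatible direct mechanism, possibly random, that allocates at most $n$ units, at most one to each trader, and runs no deficit in expectation. Let $U_i(t)$ be the expected gain over autarky of type $t$ of trader $i$. Each equilibrium of the auction defines a mechanism.

\begin{definition}
An equilibrium is \textbf{incentive efficient} if no mechanism gives every type of every trader at least as much, and some type more. It is \textbf{strictly dominated} if some mechanism gives every type of every trader strictly more.\footnote{Imposing interim participation constraints changes neither notion, since an improvement on an equilibrium satisfies them. Nor does imposing ex post budget balance: with independent types, payments that balance in expectation can be made to balance at every profile without changing interim payments.}
\end{definition}

\subsection{Paths}

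We describe symmetric strategies by their inverses.

\begin{definition}
A \textbf{path} is a pair of nondecreasing Lipschitz functions $v,c:[0,1]\to[0,1]$ such that, for some $0\leq\lb<\ub\leq1$,
\begin{enumerate}[(i)]
\item $(v(b),c(b))=(b,0)$ for $b\leq\lb$, and $(v(b),c(b))=(1,b)$ for $b\geq\ub$, and
\item $0<c(b)\leq b\leq v(b)<1$ for $\lb<b<\ub$.
\end{enumerate}
It is an \textbf{equilibrium path} if the strategies $B(t)=\min\{b:v(b)=t\}$ for buyers and $S(t)=\max\{b:c(b)=t\}$ for sellers form an equilibrium.
\end{definition}

These strategies are strictly increasing and satisfy $B(t)\leq t\leq S(t)$. They jump across the intervals on which $v$ or $c$ is constant. Bids have the atomless distributions $G(v(b))$ and $F(c(b))$. Buyers with values below $\lb$ and sellers with costs above $\ub$ never trade.

\subsection{Incentives and Pivotal Volume}

A trader's incentives depend on the expected volume of trade given that their own bid is the marginal successful one. For $v,c\in(0,1)$, let
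\[
p=G(v),\qquad q=F(c),\qquad s=\frac{(1-p)q}{p(1-q)},
\]
and let $T$ be a random variable with
\begin{equation}\label{eq_T}
\Pr(T=j)\ \propto\ j\binom mj\binom nj s^j,\qquad j=1,\dots,\min(m,n).
\end{equation}
We call $\tau=\E T$ the \emph{pivotal volume}. Define
\[
\alpha_1=\frac{(m-\tau)g(v)}{p},\quad \alpha_2=\frac{\tau f(c)}{q},\quad
\beta_1=\frac{\tau g(v)}{1-p},\quad \beta_2=\frac{(n-\tau)f(c)}{1-q}.
\]
Along a path, let $Q_B$ be the probability that exactly $m$ of a buyer's rivals bid below $b$, and $Q_S$ the probability that exactly $m-1$ of a seller's rivals do. On $(\lb,\ub)$, set
\begin{align*}
M_B&=Q_B\left[(v-b)(\alpha_1v'+\alpha_2c')-k\right],\\
M_S&=Q_S\left[(1-k)-(b-c)(\beta_1v'+\beta_2c')\right].
\end{align*}

\begin{definition}
An interval of bids is a \textbf{smooth stretch} if $M_B=M_S=0$ on its interior. It is a \textbf{cycle} if $M_B$ and $M_S$ both integrate to zero over it, and it consists of three consecutive parts:
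\begin{enumerate}[(i)]
\item a buyers' phase, in which $c$ is constant, $M_B=0$ and $M_S\leq0$;
\item a pause, in which $v$ and $c$ are constant;
\item a sellers' phase, in which $v$ is constant, $M_S=0$ and $M_B\geq0$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem_equilibrium}
For almost every $b\in(\lb,\ub)$, $M_B$ and $M_S$ are the marginal gains from raising the bid $b$ for a buyer of value $v(b)$ and a seller of cost $c(b)$. A path is an equilibrium path if $[\lb,\ub]$ can be divided into finitely many smooth stretches and cycles, and
\begin{equation}\label{eq_ends}
(1-b)f(b)\leq kF(b)\ \text{ for }b\geq\ub,\qquad bg(b)\leq(1-k)(1-G(b))\ \text{ for }b\leq\lb.
\end{equation}
\end{lemma}

\section{A Necessary Condition for an Equilibrium to Be Incentive Efficient}\label{sec_necessary}

This section and the next hold for markets of any size.

\begin{definition}
The \textbf{overlap} of a path is $\int_0^1\min\{v'(b),c'(b)\}\,db$.
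\end{definition}

Truthful bidding has overlap one, while a cycle contributes nothing to the overlap. Let
\[
\Lambda=2+\max_{t\in[0,1]}\max\left\{\frac{|g'(t)|}{g(t)^2},\frac{|f'(t)|}{f(t)^2}\right\}.
\]

\begin{theorem}\label{thm_necessary}
An equilibrium path with overlap less than $1/\Lambda$ is strictly dominated.
\end{theorem}

The reason is that an efficient mechanism maximizes a weighted sum of interim utilities, and so ranks traders by virtual values. For the auction to do so, a buyer and a seller who submit the same bid must have the same virtual value. This common virtual value has to rise from at most zero to at least one. Because welfare weights are nonnegative, it cannot rise faster than $\Lambda$ times the type of either trader. It can therefore rise only where both sides bid. With uniform distributions, efficiency requires an overlap of at least $1/2$.

\section{A Sufficient Condition for an Equilibrium to Be Incentive Efficient}\label{sec_sufficient}

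The same reasoning can be run backwards. We choose a common virtual value that rises only where both sides bid at a normal rate, and then solve for the welfare weights that produce it.

\begin{theorem}\label{thm_sufficient}
There is $\delta>0$, depending only on $F$ and $G$, such that an equilibrium path is incentive efficient whenever
\begin{enumerate}[(i)]
\item $v(b)-c(b)\leq\delta$ for all $b$, and
\item $\min\{v',c'\}\geq1-\delta$ on a set of bids of Lebesgue measure at least $1-\delta$.
\end{enumerate}
\end{theorem}

Outside the set in (ii), the slopes are unrestricted. In particular, the strategies may have any number of jumps.

\section{Equilibria of Large Markets}\label{sec_large}

Fix $F$, $G$, $k$ and a number $\rho\geq1$. A statement holds in \emph{all large markets} if, for some $N_0$, it holds whenever $N\geq N_0$ and $1/\rho\leq m/n\leq\rho$. In the theorems below, $K$ denotes a constant that does not depend on $m$ or $n$.

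\begin{theorem}\label{thm_existence}
Let $k\in[0,1]$. In all large markets, the $k$-double auction has an incentive efficient equilibrium path, with $v-c\leq K/N$.
\end{theorem}

The construction is governed by the function
\[
\Theta(b)=k\,\frac{F(b)}{f(b)}-(1-k)\,\frac{1-G(b)}{g(b)}.
\]
For $0<k<1$, the conditions $M_B=M_S=0$ form a pair of differential equations that is nearly singular in a large market. Where $\Theta>0$, nearly truthful solutions are stable as the bid increases. Where $\Theta<0$, they are stable as the bid decreases. If $\Theta$ changes sign once, necessarily from negative to positive, we can start at its zero and solve outwards.

\begin{theorem}\label{thm_smooth}
Suppose that $k\in\{0,1\}$, or that $\Theta$ has exactly one zero and $\Theta'>0$ there. Then the equilibrium in Theorem \ref{thm_existence} can be chosen so that $B$ is continuously differentiable on $(\lb,1)$, $S$ is continuously differentiable on $(0,\ub)$, and both derivatives lie in $[1/K,K]$.
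\end{theorem}

\begin{corollary}\label{cor_logconcave}
The conclusion of Theorem \ref{thm_smooth} holds for every $k$ if $f$ and $g$ are log-concave, or if $F=G$.
\end{corollary}

If $\Theta$ also passes from positive to negative, two solutions arrive at the crossing from opposite sides, and there is no reason for them to meet. This is where cycles are useful. Near a zero of $\Theta$, the difference $c'-v'$ behaves like a harmonic oscillator with period of order $N^{-3/2}$. A short cycle gives the oscillator an impulse. The length of the cycle determines the size of the impulse, and its position in the period determines the direction. Cycles can therefore correct any small mismatch exactly, while taking up too little room to violate condition (ii) of Theorem \ref{thm_sufficient}.

One can also use cycles throughout, except near the two ends of the range of bids. By Theorem \ref{thm_necessary}, this reverses the welfare conclusion.

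\begin{theorem}\label{thm_dominated}
Let $k\in(0,1)$. In all large markets, the $k$-double auction has a strictly dominated equilibrium path, with $v-c\leq K/N$.
\end{theorem}

\section{Further Discussion}\label{sec_discussion}

\subsection{Comparison with Wilson's theorem}

Wilson's hypothesis does two things: it asserts that certain equilibria exist, and it selects them. Theorems \ref{thm_existence} and \ref{thm_smooth} show that an efficient equilibrium need not be assumed. Theorem \ref{thm_dominated} shows that some selection is indispensable. There is no conflict with Wilson's result, because the dominated equilibria are discontinuous.

\subsection{What remains open?}

Our estimates use the bound on $m/n$, and we do not treat markets in which one side is vanishingly small relative to the other. When $\Theta$ has several zeros, we do not determine whether jumps can be avoided. Our results concern interim efficiency and make no claim about the stronger ex ante criterion.

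\subsection{Related Literature}\label{sec_literature}

\citet{chatterjee1983} introduced the bilateral $k$-double auction, and \citet{myerson1983} showed that its linear equilibrium in the uniform case with $k=1/2$ maximizes the expected gains from voluntary trade. \citet{satterthwaite1989} construct a continuum of smooth bilateral equilibria and study their efficiency. We follow them in viewing an equilibrium as a curve in the space of values, costs and bids. \citet{ledyard2007} give a general treatment of interim efficiency in terms of weighted virtual values.

With many traders, \citet{williams1991} proves generic existence of piecewise smooth equilibria for $k=1$, where sellers bid truthfully and there is a single differential equation. \citet{rustichini1994} derive the first-order conditions for general $k$, compute equilibria numerically, and show that misrepresentation is of order $1/N$. \citet{cripps2006} establish asymptotic efficiency in much more general environments, and \citet{satterthwaite2002} show that the auction is asymptotically optimal in a worst-case sense. These results bound the size of the loss in gains from trade. They do not distinguish the equilibria of Theorem \ref{thm_existence} from those of Theorem \ref{thm_dominated}.

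\citet{jackson2005}, \citet{reny2006} and \citet{fudenberg2007} prove existence by fixed-point methods, allowing for correlated types and, in the second paper, interdependent values. They do not establish exact incentive efficiency of the equilibria they obtain. Our two uses of cycles resemble needle variations and chattering in control theory, although we need no results from that theory.

\appendix
\numberwithin{lemma}{section}
\numberwithin{equation}{section}

\section{Proofs of Main Results}

\subsection{Proofs for Section \ref{sec_model}}

\begin{proof}[Proof of Lemma \ref{lem_equilibrium}]
Let $P_B(b)$ and $P_S(b)$ be the probabilities that at least $m$ rivals of a buyer, respectively of a seller, bid below $b$. A trader who just passes the $m$th lowest rival acquires or keeps a unit at price $b$. The trader's bid also affects the price of their own trade with probability $Q_B$ or $Q_S$. Hence the payoffs of a buyer and a seller of type $t$ are Lipschitz in $b$, with derivatives
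\begin{equation}\label{eq_derivative}
(t-b)P_B'-kQ_B\qquad\text{and}\qquad(t-b)P_S'+(1-k)Q_S.
\end{equation}

Let $H_j(b)$ be the distribution of rival $j$'s bid. The partial derivative of $P_B$ with respect to $H_j$ is the probability that exactly $m-1$ of the remaining rivals bid below $b$. Thus $H_j\,\partial P_B/\partial H_j$ is the probability that exactly $m$ rivals, including $j$, bid below $b$. Given that exactly $m$ rivals bid below $b$, the number of sellers among them has distribution \eqref{eq_T}. Summing over $j$ gives $P_B'=Q_B(\alpha_1v'+\alpha_2c')$.

Similarly, $(1-H_j)\,\partial P_S/\partial H_j$ is the probability that exactly $n$ rivals, including $j$, bid above $b$. Given that exactly $n$ do, the number of buyers among them has distribution \eqref{eq_T}. So $P_S'=Q_S(\beta_1v'+\beta_2c')$. This proves the first claim.

Outside $(\lb,\ub)$, define $M_B$ and $M_S$ by \eqref{eq_derivative} with $t=v(b)$ and $t=c(b)$. For $b>\ub$,
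\[
M_S=0,\qquad M_B=n(1-F(b))^{n-1}\left[(1-b)f(b)-kF(b)\right]\leq0.
\]
For $b<\lb$, we likewise have $M_B=0$ and $M_S\geq0$. A buyer of value $t$ who bids $b$ obtains
\[
\int_0^b(t-v)\,dP_B+\int_0^bM_B.
\]
The first term is maximized at $B(t)$. The second is never positive, and it can be negative only above $\ub$ or in the interior of an interval formed by a pause and the next sellers' phase. The bid $B(t)$ never lies there, so it is optimal. A seller of cost $t$ obtains $\int_b^1(c-t)\,dP_S-\int_b^1M_S$, and the same argument shows that $S(t)$ is optimal.
\end{proof}

\subsection{Proofs for Sections \ref{sec_necessary} and \ref{sec_sufficient}}

Let $e_i$ be trader $i$'s net purchase of the good. We use the standard characterization of incentive compatibility \citep{myerson1981}: an allocation rule can be implemented if and only if each $\E[e_i\mid t_i]$ is nondecreasing, and then $U_i$ is Lipschitz with $U_i'(t_i)=\E[e_i\mid t_i]$ almost everywhere.

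Let $W_i$ be a probability distribution function on $[0,1]$, representing welfare weights. Define a buyer's virtual value by
\[
\varphi_i(t)=t+\frac{G(t)-W_i(t)}{g(t)},
\]
and a seller's by the same formula with $F$ and $f$. Integration by parts gives $\int U_i\,dW_i=\E U_i+\E[(\varphi_i(t_i)-t_i)e_i]$. Therefore, in any mechanism,
\begin{equation}\label{eq_welfare}
\sum_i\int U_i\,dW_i=\E\sum_i\varphi_i(t_i)e_i-\text{expected budget surplus}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm_necessary}]
Suppose that the equilibrium is not strictly dominated. The utility profiles of mechanisms form a convex subset of $C[0,1]^N$. It is disjoint from the open convex set of profiles strictly above the equilibrium profile. By separation and the Riesz representation theorem, the equilibrium maximizes $\sum_i\int U_i\,dW_i$ for some nonnegative measures $W_i$, not all zero. Since lump-sum transfers are feasible, the measures have equal mass, which we normalize to one.

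Fix one buyer and one seller, with virtual values $\varphi_B$ and $\varphi_S$. Since $W_i$ is nondecreasing with values in $[0,1]$, both functions satisfy
\begin{equation}\label{eq_onesided}
\varphi(t')-\varphi(t)\leq\Lambda(t'-t)\qquad\text{for }t<t'.
\end{equation}
In particular, they have one-sided limits and no upward jumps.

Take a compact rectangle in $(\lb,1)\times(0,\ub)$ on which $B(t)>S(t')$. We claim that $\varphi_B(t)\geq\varphi_S(t')$ almost everywhere on it. With positive probability, the other buyers bid below, and the other sellers above, all bids of types in the rectangle. On this event the pair trades. Reduce its probability of trade on this event by $\epsilon h_1(t)h_2(t')$, where $h_1,h_2\geq0$ are Lipschitz functions supported on the sides of the rectangle.

Because $m,n\geq2$, the derivatives $\partial P_B/\partial p$ and $\partial P_S/\partial q$ are positive on $(0,1)^2$. The original interim allocations of the two traders therefore increase at a rate bounded away from zero on these sides. For small $\epsilon$, the new interim allocations are still nondecreasing, so the new rule can be implemented with zero expected surplus. By \eqref{eq_welfare}, $\iint(\varphi_B-\varphi_S)h_1h_2\,dG\,dF\geq0$, and the claim follows. Increasing the probability of trade gives the reverse inequality on rectangles where $B(t)<S(t')$.

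For $b\in(\lb,\ub)$, these inequalities and \eqref{eq_onesided} give
\[
\varphi_B(v(b)+)\geq\varphi_S(c(b)-)\geq\varphi_S(c(b)+)\geq\varphi_B(v(b)-)\geq\varphi_B(v(b)+).
\]
Call the common value $\psi(b)$. For $b<b'$, the claim gives $\psi(b')\geq\psi(b)$, and \eqref{eq_onesided} gives
\[
\psi(b')-\psi(b)\leq\Lambda\min\{v(b')-v(b),\,c(b')-c(b)\}.
\]
So $\psi$ is Lipschitz with $\psi'\leq\Lambda\min\{v',c'\}$. Finally, $\psi(\lb+)=\varphi_S(0+)\leq0$ and $\psi(\ub-)=\varphi_B(1-)\geq1$. The overlap is thus at least $1/\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_sufficient}]
Let $\mathcal G$ be the set in (ii), and define
\[
\psi(b)=\frac{|\mathcal G\cap[0,b]|}{|\mathcal G|},\qquad\varphi_B=\psi\circ B,\qquad\varphi_S=\psi\circ S.
\]
For $t<t'$, we have $t'-t=v(B(t'))-v(B(t))\geq(1-\delta)\,|\mathcal G\cap[B(t),B(t')]|$. So $\varphi_B$ is Lipschitz with constant $(1-\delta)^{-2}$, which is at most $3/2$ for small $\delta$. Since $v$ is constant on $[0,B(0)]$ and on $[B(1),1]$, we have $\varphi_B(0)=0$ and $\varphi_B(1)=1$. Moreover, $|\psi(b)-b|\leq2\delta$, so (i) gives $|\varphi_B(t)-t|\leq3\delta$.

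Set $W_B(t)=G(t)+g(t)(t-\varphi_B(t))$. This function is Lipschitz, with $W_B(0)=0$ and $W_B(1)=1$. For small $\delta$, almost everywhere,
\[
W_B'=g\,(2-\varphi_B')+g'\,(t-\varphi_B)\geq g/2-3\delta|g'|>0.
\]
Thus $W_B$ is a full-support distribution with virtual value $\varphi_B$. Construct $W_S$ in the same way.

Under these weights, each trader's virtual value is $\psi$ of their bid. As $\psi$ is nonnegative and nondecreasing, the auction maximizes $\sum_i\varphi_ie_i$ at every type profile. It has no budget surplus, so it maximizes \eqref{eq_welfare}. Interim utilities are continuous and the weights have full support, so no mechanism improves on it.
\end{proof}

\subsection{Proofs for Section \ref{sec_large}}

The construction uses two small parameters. We first choose $\epsilon$, then $r$, and then take $N$ large. The letter $K$ and the symbols $O(\cdot)$ and $\asymp$ refer to positive constants that are independent of $m$, $n$ and $r$. They may change from line to line. They may depend on $\epsilon$, except in the proof of Lemma \ref{lem_ends}.

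The problem has a symmetry, which we call \emph{reflection}. Replace $(b,v,c)$ by $(1-b,1-c,1-v)$, interchange $m$ and $n$, replace $k$ by $1-k$, and replace $G(t)$ and $F(t)$ by $1-F(1-t)$ and $1-G(1-t)$. This preserves $s$ and $\tau$, maps smooth stretches to smooth stretches and cycles to cycles, and changes the sign of $\Theta$.

\begin{lemma}\label{lem_volume}
Let $\sigma^2=\operatorname{Var}T$ and $\Delta=\tau^2-s(m-\tau)(n-\tau)$.
\begin{enumerate}[(i)]
\item $d\tau/d\log s=\sigma^2\leq\tau$, and $|d\sigma^2/d\log s|\leq\sigma^2$.
\item $\Delta=\tau-(1-s)\sigma^2$. Hence $\min(1,s)\,\tau\leq\Delta\leq\max(1,s)\,\tau$, and
\[
\alpha_2\beta_1-\alpha_1\beta_2=\frac{g(v)f(c)\Delta}{(1-p)q}>0.
\]
\item In large markets, $\tau\asymp N$ if $s$ is bounded away from zero, and $m-\tau\asymp n-\tau\asymp N$ if $s$ is bounded above.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem_volume}]
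By Rolle's theorem, the polynomial
\[
\frac{1}{n!}\frac{d^n}{dx^n}\left[x^n(1+x)^m\right]=\sum_j\binom mj\binom njx^j(1+x)^{m-j}
\]
has only real zeros. Substituting $s=x/(1+x)$ shows that the same holds for $\sum_j\binom mj\binom njs^j$, and hence for its derivative. The generating function of $T$ therefore factors into linear terms with nonnegative coefficients, so $T$ is a sum of independent Bernoulli variables.\footnote{This is a classical device; see \citet{pitman1997}.} The variance of such a sum is at most its mean, and its third cumulant is at most its variance in absolute value. These cumulants are the first two derivatives of $\tau$ in $\log s$, which proves (i).

By \eqref{eq_T}, $(j+1)j\Pr(T=j+1)=s(m-j)(n-j)\Pr(T=j)$. Summing gives $\E[T(T-1)]=s\,\E[(m-T)(n-T)]$, which yields (ii).

For (iii), $\Delta>0$ implies that either $\tau\geq\min(m,n)/2$ or $\tau^2\geq smn/4$. The second assertion is immediate if $\tau\leq\min(m,n)/2$. Otherwise it follows from $s(m-\tau)(n-\tau)\geq\tau(\tau-\max(1,s))$.
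\end{proof}

\paragraph{Coordinates.} Until Lemma \ref{lem_corner}, assume that $0<k<1$. Call $(b,v,c)$ a \emph{state} if $0<c<b<v<1$. Define the following functions of $(v,c)$:
\[
a=\frac{\alpha_1+\alpha_2}{kN},\quad d=\frac{\beta_1+\beta_2}{(1-k)N},\quad
\lambda=\frac{\alpha_1}{\alpha_1+\alpha_2},\quad\mu=\frac{\beta_1}{\beta_1+\beta_2},\quad\chi=\mu-\lambda.
\]
By Lemma \ref{lem_volume}(ii), $\chi>0$. At any state, put
\[
Y=\frac1{Na(v-b)},\qquad Z=\frac1{Nd(b-c)},\qquad y=Y-1,\qquad x=\frac{Y-Z}{\chi}.
\]
Then
\begin{equation}\label{eq_M}
\frac{M_B}{kQ_B}=\frac{\lambda v'+(1-\lambda)c'}{Y}-1,\qquad
\frac{M_S}{(1-k)Q_S}=1-\frac{\mu v'+(1-\mu)c'}{Z}.
\end{equation}
The equations $M_B=M_S=0$ have the unique solution
\begin{equation}\label{eq_smooth}
v'=V:=Y-(1-\lambda)x,\qquad c'=C:=Y+\lambda x.
\end{equation}
This is a differential equation with a twice continuously differentiable right-hand side. In the two phases of a cycle, \eqref{eq_M} gives
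\begin{align}
\text{buyers' phase:}&\quad (v',c')=\left(\frac Y\lambda,0\right),&M_S&=-(1-k)Q_S\frac{\chi C}{\lambda Z},\label{eq_buyers}\\
\text{sellers' phase:}&\quad (v',c')=\left(0,\frac Z{1-\mu}\right),&M_B&=kQ_B\frac{\chi V}{(1-\mu)Y}.\label{eq_sellers}
\end{align}
The sign conditions in the definition of a cycle therefore hold whenever $V,C>0$.

For $b\in[\epsilon,1-\epsilon]$, we work with $v,c\in[\epsilon/2,1-\epsilon/2]$. By Lemma \ref{lem_volume}, the functions $a$, $d$, $\lambda$, $1-\lambda$ and $N\chi$ are then of order one, with bounded first derivatives, and $a$ and $d$ have bounded second derivatives. For $|x|\leq1/2$ and $|y|\leq1/4$, the triple $(b,x,y)$ determines a unique such state. Indeed, $(v,c)$ must be a fixed point of the map
\[
(v,c)\mapsto\left(b+\frac1{NaY},\ b-\frac1{Nd\,(Y-\chi x)}\right),
\]
which is a contraction for large $N$. These states have $v-c=O(1/N)$ and $V,C\geq1/4$. We call a state \emph{balanced} if $x=y=0$, and \emph{nearly balanced} if $|x|+\sqrt N|y|\leq N^{-1/4}$. Reflection replaces $(x,y)$ by $(-x,y-\chi x)$.

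Differentiating the definitions gives, for any slopes,
\begin{equation}\label{eq_YZ}
\begin{gathered}
Y'=NaY^2(1-v')-Y(\log a)',\qquad Z'=NdZ^2(c'-1)-Z(\log d)',\\
\chi x'=Y'-Z'-\chi'x.
\end{gathered}
\end{equation}
Finally, let $\theta=d\lambda-a(1-\lambda)$. Since $\theta=\beta_1/((1-k)N)-\alpha_2/(kN)-d\chi$,
\begin{equation}\label{eq_theta}
\theta=\frac{\tau}{N}\,\frac{f(b)g(b)}{k(1-k)F(b)(1-G(b))}\,\Theta(b)+O(1/N).
\end{equation}
The factor multiplying $\Theta(b)$ is positive and of order one.

\begin{lemma}\label{lem_stable}
There is a constant $K_0$ with the following property. Let $[b_0,b_1]\subseteq[\epsilon,1-\epsilon]$. Suppose that $\Theta\geq0$ on this interval, and that $\Theta\geq K_0/N$ except possibly on an initial segment of length $O(1/N)$. Then the solution of \eqref{eq_smooth} that is balanced at $b_0$ exists on $[b_0,b_1]$ and satisfies $x=O(N^{-1/2})$ and $y=O(1/N)$.
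\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem_stable}]
Consider the solution as long as $|x|\leq1/2$ and $|y|\leq1/4$. Let $h(b)$ be the derivative of $\log(d(b,b)/a(b,b))$, so that $h$ and $h'$ are bounded. Substitute \eqref{eq_smooth} into \eqref{eq_YZ}. Since $N(Y^2-Z^2)=O(|x|)$, we obtain
\begin{align*}
y'&=NY^2a\,[-y+(1-\lambda)x]+O(1),\\
\chi x'&=-NY^2[(a+d)y+\theta x]+h+O(|x|+|y|+1/N).
\end{align*}
The substitution $z=y-h/(N(a+d))$ removes the term $h$:
\begin{align*}
z'&=NY^2a\,[-z+(1-\lambda)x]+O(1),\\
\chi x'&=-NY^2[(a+d)z+\theta x]+O(|x|+|z|+1/N).
\end{align*}
Let $\gamma=(a+d)/(a(1-\lambda))$ and $\mathcal E=N\chi x^2+N\gamma z^2$, so that $\mathcal E\asymp x^2+Nz^2$. In $\mathcal E'$ the leading terms in $xz$ cancel, leaving
\[
\mathcal E'=-2N^2Y^2(\theta x^2+\gamma az^2)+O(Nx^2+N|z|+1).
\]
Absorbing the term $O(N|z|)$ into the term in $N^2z^2$ and a constant, we get
\[
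\mathcal E'\leq-N^2z^2/K-N(2Y^2N\theta-K)x^2+K.
\]
By \eqref{eq_theta}, $\mathcal E'\leq KN\mathcal E+K$ where $\Theta\geq0$. If $K_0$ is large, then $\mathcal E'\leq-N\mathcal E/K+K$ where $\Theta\geq K_0/N$. Initially $\mathcal E=O(1/N)$. The first inequality preserves this order on the initial segment, and the second preserves it afterwards. The asserted bounds follow, and they prevent the solution from leaving the region considered.
\end{proof}

The next lemma joins solutions near the zeros of $\Theta$. Let
\[
\omega=\left(\frac{a(1-\lambda)(a+d)}{N\chi}\right)^{1/2}\asymp1,
\]
and fix a constant $L$ such that $\omega L\geq3\pi$ always. A \emph{block} is a subinterval of $[\epsilon,1-\epsilon]$ with length between $LN^{-3/2}$ and $2LN^{-3/2}$.

\begin{lemma}\label{lem_join}
Let $r>0$ be small and $N$ large. On a block where $\Theta=O(1/N)$, any nearly balanced states at the two endpoints can be joined by smooth stretches and at most four cycles. The cycles occupy a fraction $O(r)$ of the block, and $|x|+\sqrt N|y|=O(r)$ throughout.
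\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem_join}]
\textbf{Rescaling.} Let $b_0$ be the left endpoint. With $a$, $d$, $\chi$ and $\omega$ evaluated at $(b_0,b_0)$, define
\[
u=\omega N^{3/2}(b-b_0),\qquad\eta=-\frac{(a+d)\,y}{\chi\omega\sqrt N},\qquad\zeta=(\eta+ix)e^{-iu}\in\mathbb C.
\]
Then $|\eta|\asymp\sqrt N|y|$, and the block has bounded $u$-length of at least $3\pi$. The estimates below hold as long as $|\zeta|\leq1/2$.

Put $\xi=c'-v'$. In a smooth stretch and in either phase of a cycle, $\lambda v'+(1-\lambda)c'=Y+O(1/N)$. Since $\theta=O(1/N)$ and $y=O(N^{-1/2})$, \eqref{eq_YZ} gives
\[
y'=Na(1-\lambda)\xi+O(\sqrt N),\qquad\chi x'=-N(a+d)y+O(1).
\]
The coefficients differ from their values at $(b_0,b_0)$ by factors $1+O(1/N)$. Hence $dx/du=\eta+O(N^{-1/2})$ and $d\eta/du=-\xi+O(N^{-1/2})$, that is,
\begin{equation}\label{eq_zeta}
\frac{d\zeta}{du}=(x-\xi)e^{-iu}+O(N^{-1/2}).
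\end{equation}
The term $x-\xi$ equals $0$ in a smooth stretch, $C/\lambda$ in a buyers' phase, and $-V/(1-\mu)$ in a sellers' phase.

\textbf{One cycle.} Given $l\in[0,r]$, start a buyers' phase at $u=u_0$ and run it for $u$-length $\lambda(b_0,b_0)\,l$. Pause until the integral of $M_S$ returns to zero. Then run a sellers' phase until the integral of $M_B$ returns to zero.

The functions $Q_B$ and $Q_S$ are positive combinations of products of $N-1$ factors from $\{p,1-p,q,1-q\}$. Their logarithmic derivatives are thus $O(N)$, and they vary over the block by factors $1+O(N^{-1/2})$. By \eqref{eq_buyers}, the pause has $u$-length $O(l/N)$. By \eqref{eq_YZ}, it changes $\zeta$ by $O(N^{-1/2})$. By \eqref{eq_sellers}, the sellers' phase has $u$-length $O(l)$. Both integrals return to zero with positive derivative, so the cycle depends continuously on $l$ and on its initial state. It is empty when $l=0$. In view of \eqref{eq_zeta}, four such cycles keep $|\zeta|=O(r)$, which justifies the standing bound $|\zeta|\leq1/2$.

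The two stopping conditions give two expressions for the length of the pause. Equating them and using \eqref{eq_buyers} and \eqref{eq_sellers},
\[
\int_{\text{buyers' phase}}(x-\xi)\,du=\left(1+O(N^{-1/2})\right)\int_{\text{sellers' phase}}(\xi-x)\,du.
\]
The integrands are $1/\lambda+O(r)$ and $1/(1-\lambda)+O(r)$. So the running integral $I(u)$ of $x-\xi$ over the phases rises to $l(1+O(r))$, and then falls to $o(1)$ over a length $(1-\lambda)l(1+O(r))$. Here $o(1)$ tends to zero uniformly as $N\to\infty$. The area under $I$ is $l^2/2+O(r^3)+o(1)$. Integrating \eqref{eq_zeta} by parts, the cycle changes $\zeta$ by
\begin{equation}\label{eq_impulse}
i\int I(u)e^{-iu}\,du+o(1)=ie^{-iu_0}\,\frac{l^2}2+O(r^3)+o(1).
\end{equation}

\textbf{Matching.} Start cycles at $u_0=\pi/2,\pi,3\pi/2,2\pi$, and follow \eqref{eq_smooth} elsewhere. The factors $ie^{-iu_0}$ are $1,-i,-1,i$. For $w\in\mathbb C$ with $|w|\leq r^2/2$, let the four values of $l^2/2$ be
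\[
(\operatorname{Re}w)^+,\qquad(\operatorname{Im}w)^-,\qquad(\operatorname{Re}w)^-,\qquad(\operatorname{Im}w)^+.
\]
The initial value of $\zeta$ and its desired terminal value $\zeta^*$ are both $o(1)$. By \eqref{eq_zeta} and \eqref{eq_impulse}, the actual terminal value is a continuous function $\zeta_1(w)=w+O(r^3)+o(1)$. For small $r$ and large $N$,
\begin{equation}\label{eq_slack}
|w-\zeta_1(w)+\zeta^*|\leq r^2/4\qquad\text{whenever }|w|\leq r^2/2.
\end{equation}
By Brouwer's theorem, $w\mapsto w-\zeta_1(w)+\zeta^*$ has a fixed point, at which $\zeta_1(w)=\zeta^*$. Since $\zeta$ determines $(x,y)$, the desired state is reached.
\end{proof}

The next lemma continues a solution to the end of the range of trade.

\begin{lemma}\label{lem_ends}
Let $\epsilon$ be small and $N$ large. From any nearly balanced state at $b=1-\epsilon$, the solution of \eqref{eq_smooth} continues to a point $\ub$ at which $v=1$ and $c=\ub$. Along it, $v',c'\in[1/K,K]$ and $v-c\leq K/N$.
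\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem_ends}]
In this proof, constants do not depend on $\epsilon$. Write
\[
\alpha=\alpha_1V+\alpha_2C=\frac k{v-b},\qquad\beta=\beta_1V+\beta_2C=\frac{1-k}{b-c},
\]
so that $\alpha'=\alpha^2(1-V)/k$ and $\beta'=\beta^2(C-1)/(1-k)$.

\textbf{Estimates.} Suppose that $V,C>0$ and $c\geq1-2\epsilon\geq1/2$. Then $s$ is bounded above, and Lemma \ref{lem_volume} gives
\[
\alpha_1\asymp N,\qquad\alpha_2\asymp\tau,\qquad\beta_1\asymp\frac\tau{1-v},\qquad\beta_2\asymp\frac N{1-c}.
\]
Since $g(v)/(1-G(v))=1/(1-v)+O(1)$, and similarly for $F$,
\begin{equation}\label{eq_tau}
\tau'=\sigma^2\left[\frac C{1-c}-\frac V{1-v}+O(V+C)\right].
\end{equation}
Consequently,
\begin{align*}
\frac{\beta_1'}{\beta_1}&=\left(1-\frac{\sigma^2}\tau\right)\frac V{1-v}+\frac{\sigma^2}\tau\frac C{1-c}+O(V+C),\\
\frac{\beta_2'}{\beta_2}&=\frac C{1-c}-\frac{\tau'}{n-\tau}+O(C).
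\end{align*}
Using $\sigma^2\leq\tau\leq N$, we obtain a constant $K_1$ such that, for $j=1,2$,
\begin{equation}\label{eq_beta}
|\tau'|\leq K_1\beta,\qquad-K_1\left(V+\frac C{1-c}\right)\leq\frac{\beta_j'}{\beta_j}\leq\frac{K_1\beta}\tau.
\end{equation}

\textbf{A trapping region.} Choose four constants in the following order, uniformly over these states:
\begin{itemize}
\item $\overline C=K_1+2$;
\item $\overline A$ with $\overline AN\geq2(\alpha_1+\alpha_2\overline C)$;
\item $\nu\in(0,1/2)$ with $\nu(N+\alpha_2)/\alpha_1\leq1/(4\overline C)$;
\item $\nu_0\in(0,1/2)$ with $\alpha_1\nu_0\leq\nu N/2$.
\end{itemize}
Consider the region
\begin{equation}\label{eq_region}
1-\nu\leq C\leq\overline C,\qquad V\geq\nu_0,\qquad\alpha_2+\nu N\leq\alpha\leq\overline AN.
\end{equation}
On it, $V\leq\overline AN/\alpha_1\leq K$. The initial state has $V,C=1+o(1)$ and satisfies all five inequalities strictly. We show that the solution moves strictly inwards whenever one of them binds.

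Let $R_1=\alpha_1V'+\alpha_2C'$ and $R_2=\beta_1V'+\beta_2C'$. By Lemma \ref{lem_volume}(ii),
\[
C'\text{ has the sign of }\frac{R_1}{\alpha_1}-\frac{R_2}{\beta_1},\qquad
V'\text{ has the sign of }\frac{R_2}{\beta_2}-\frac{R_1}{\alpha_2}.
\]
Now $R_1=\alpha'-\alpha_1'V-\alpha_2'C=O(N^2+\beta)$ and $\beta\geq\beta_2C\geq N/(K\epsilon)$. Also, $R_2=\beta'-\beta_1'V-\beta_2'C$. With \eqref{eq_beta}, these give
\[
\frac{|R_1|}N\leq K\left(\epsilon+\frac1N\right)\beta,\qquad
\frac{C-1}{1-k}-\frac{K_1}\tau\leq\frac{R_2}{\beta^2}\leq\frac{C-1}{1-k}+\frac KN.
\]
For small $\epsilon$ and large $N$, the five cases are as follows.
\begin{enumerate}[(1)]
\item If $C=\overline C$, then $R_2\geq\beta^2$. So $R_2/\beta_1\geq\nu_0\beta$, and $C'<0$.
\item If $C=1-\nu$, then $R_2\leq-\nu\beta^2/2$. So $R_2/\beta_1\leq-\nu\nu_0\beta/2$, and $C'>0$.
\item If $V=\nu_0$, then $\alpha_2(C-1)=\alpha-\alpha_2-\alpha_1V\geq\nu N/2$. Hence $\alpha_2\asymp\tau\asymp N$ and $C-1\geq1/K$. So $R_2/\beta_2\geq\beta/K$, and $V'>0$.
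\item If $\alpha=\overline AN$, then $V>1$, and $\alpha'<0$.
\item If $\alpha=\alpha_2+\nu N$, then $\alpha_1V\leq\nu(N+\alpha_2)$. Hence $VC\leq1/4$ and $V<C$. Since $1-c\geq(1-v)+(v-b)$, the Cauchy--Schwarz inequality gives
\[
\frac C{1-c}-\frac V{1-v}\leq\frac{(\sqrt C-\sqrt V)^2}{v-b}\leq\frac{C\,(1-\sqrt{V/C})}{v-b}.
\]
By \eqref{eq_tau}, $\sigma^2\leq\tau$ and $\alpha_2C\leq\alpha$, we have $\alpha_2'\leq\alpha^2(1-\sqrt{V/C})/k+KN$. As $\sqrt{V/C}\geq2V$,
\[
(\alpha-\alpha_2)'\geq\frac{\alpha^2}k\left(\sqrt{V/C}-V\right)-KN\geq\nu^2\nu_0N^2-KN>0.
\]
\end{enumerate}

\textbf{The endpoint.} The solution thus satisfies \eqref{eq_region} on its maximal interval $[1-\epsilon,\ub)$. The bounds on the slopes follow, as does $v-c=k/\alpha+(1-k)/\beta\leq K/N$. The solution has a limit at $\ub$, and by maximality this limit is not a state. Since $v-b\geq k/(\overline AN)$, we have $\ub<1$, and either $v\to1$ or $b-c\to0$. But $c$ stays away from $1$, so each of these is equivalent to $\beta\to\infty$. Hence both hold.
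\end{proof}

\begin{lemma}\label{lem_corner}
Let $k\in\{0,1\}$, $\epsilon$ small and $N$ large. There is a path for which $[\lb,\ub]$ is one smooth stretch, with continuous slopes in $[1/K,K]$ on its interior. It satisfies $v-c\leq K/N$, and $v',c'=1+O(1/N)$ on $[\epsilon,1-\epsilon]$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem_corner}]
By reflection, assume that $k=1$. Take $\lb=0$ and $c(b)=b$, so that $M_S=0$. With $a$, $\lambda$ and $Y$ as before, $M_B=0$ reads $v'=1+(Y-1)/\lambda$.

On the set where $0<b\leq1-\epsilon$ and $b<v<(1+\epsilon/2)b$, we have $s\asymp1$. Hence $a\asymp1/b$ and $\lambda\asymp1$. For bounded $Y$,
\[
(\log Y)'=-NaY(Y-1)/\lambda+O(1/b).
\]
For large $K$, the band $|Y-1|\leq K/N$ is therefore forward invariant. In this band, $v-b=O(b/N)$ and $v'=1+O(1/N)$. For each small $b_0>0$, the intermediate value theorem gives an initial value $v(b_0)$ with $Y=1$. Let $b_0\to0$. By the Arzel\`a--Ascoli theorem, a subsequence of the resulting solutions converges to a solution on $(0,1-\epsilon]$ that lies in the band and has $v(0+)=0$.

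Beyond $1-\epsilon$, we have $C=1$, and cases (4) and (5) in the proof of Lemma \ref{lem_ends} keep $\alpha_2+\nu N\leq\alpha\leq\overline AN$. These inequalities imply that $V=(\alpha-\alpha_2)/\alpha_1\in[\nu_0,K]$ and $v-b\asymp1/N$. The solution thus continues until $v=1$.
\end{proof}

Every path constructed below has $v-c=O(1/N)$. Hence $\lb$ and $1-\ub$ are $O(1/N)$, with $\lb=0$ if $k=1$ and $\ub=1$ if $k=0$. Condition \eqref{eq_ends} therefore holds in large markets, and by Lemma \ref{lem_equilibrium} the paths are equilibrium paths.

\begin{proof}[Proof of Theorem \ref{thm_existence}]
Take $\delta$ from Theorem \ref{thm_sufficient}, and take $\epsilon<\delta/4$ small enough for Lemmas \ref{lem_ends} and \ref{lem_corner} and their reflections. If $k\in\{0,1\}$, the path in Lemma \ref{lem_corner} satisfies the conditions of Theorem \ref{thm_sufficient}.

Let $0<k<1$, and let $K_0$ serve for Lemma \ref{lem_stable} and its reflection. Divide $[\epsilon,1-\epsilon]$ into blocks. Call a block \emph{positive} if $\Theta\geq K_0/N$ throughout it, \emph{negative} if $\Theta\leq-K_0/N$ throughout it, and \emph{neutral} otherwise. Since $\Theta$ is Lipschitz, $\Theta=O(1/N)$ on neutral blocks. A positive and a negative block cannot be adjacent.

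On each maximal run of positive blocks, use the solution of \eqref{eq_smooth} that is balanced at the left end. On each maximal run of negative blocks, use the solution that is balanced at the right end. Assign the balanced state to each block endpoint that belongs to no run. By Lemma \ref{lem_stable} and its reflection, every block endpoint now has a nearly balanced state. Fill in each neutral block by Lemma \ref{lem_join}. Complete the path above $1-\epsilon$ by Lemma \ref{lem_ends}, and below $\epsilon$ by its reflection.

The result is an equilibrium path with $v-c=O(1/N)$. Its cycles have total length $O(r)$, and its slopes are $1+O(r)$ on the rest of $[\epsilon,1-\epsilon]$. For small $r$ and large $N$, Theorem \ref{thm_sufficient} shows that it is incentive efficient.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_smooth}]
For $k\in\{0,1\}$, use Lemma \ref{lem_corner}. Otherwise $\Theta(0)<0<\Theta(1)$, so the zero $b^*$ is interior, and $\Theta(b)/(b-b^*)$ is bounded below by a positive constant. Choose $\epsilon$ as above, with $b^*\in(\epsilon,1-\epsilon)$, and start from the balanced state at $b^*$. Lemma \ref{lem_stable} applies on $[b^*,1-\epsilon]$, and its reflection applies on $[\epsilon,b^*]$. Lemma \ref{lem_ends} and its reflection complete the path.

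This is a single solution of \eqref{eq_smooth} on $(\lb,\ub)$, with slopes in $[1/K,K]$. The inverses $B$ and $S$ thus have the stated regularity. The slopes are $1+o(1)$ on $[\epsilon,1-\epsilon]$, so Theorem \ref{thm_sufficient} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_logconcave}]
Let $0<k<1$. If $F=G$, then $\Theta=(F-(1-k))/f$, which has a single zero with positive derivative. If $f$ is log-concave, then $F(b)f'(b)/f(b)\leq\int_0^bf'=f(b)-f(0)$, so $(F/f)'\geq f(0)/f>0$. Likewise, log-concavity of $g$ gives $((1-G)/g)'<0$. Hence $\Theta'>0$.
\end{proof}

The last proof uses an exact version of the example in Section \ref{sec_example}.

\begin{lemma}\label{lem_short}
Fix $m$, $n$, $k\in(0,1)$ and a compact set of states with $V,C>0$. For all small $\ell>0$, each of these states begins a cycle of length $\ell$ that depends continuously on the state and on $\ell$. Uniformly, the cycle changes $(v,c)$ by $\ell(V,C)+O(\ell^2)$, where the constant may depend on $m$ and $n$.
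\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem_short}]
Give the three parts the lengths $\ell l_1$, $\ell(1-l_1-l_2)$ and $\ell l_2$. The averages of $M_B$ and $M_S$ over the interval are continuously differentiable in $(l_1,l_2,\ell)$ and the initial state, including at $\ell=0$. At $\ell=0$, by \eqref{eq_M}, they vanish if and only if the average slopes $(l_1Y/\lambda,\ l_2Z/(1-\mu))$ equal $(V,C)$. This is a nonsingular linear system, with solution
\[
l_1=\frac{\lambda V}Y>0,\qquad l_2=\frac{(1-\mu)C}Z>0,\qquad1-l_1-l_2=\frac{\chi VC}{YZ}>0.
\]
The implicit function theorem gives positive solutions for small $\ell$, within $O(\ell)$ of these. The sign conditions hold by \eqref{eq_buyers} and \eqref{eq_sellers}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_dominated}]
Repeat the construction for Theorem \ref{thm_existence}, requiring also that $2\epsilon<1/\Lambda$, and fix a large market. We replace each smooth stretch in $[\epsilon,1-\epsilon]$ by $J$ consecutive cycles of equal length. By Lemma \ref{lem_short}, these follow Euler's method for \eqref{eq_smooth}, with an error of order $J^{-2}$ at each step. By the discrete Gronwall inequality, they converge to the smooth solution as $J\to\infty$. The convergence is uniform over compact families of solutions with $V,C>0$.

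First make this replacement on the positive runs, starting from the left, and by reflection on the negative runs, starting from the right. For large $J$, the states at the ends of the runs remain nearly balanced.

Next, on each neutral block, make the replacement in the five smooth stretches that define $\zeta_1(w)$ in the proof of Lemma \ref{lem_join}. The new terminal value is continuous in $w$ and converges uniformly to $\zeta_1(w)$ as $J\to\infty$. Because \eqref{eq_slack} has slack, Brouwer's theorem still gives a $w$ that reaches the prescribed state. Complete the path by Lemma \ref{lem_ends} and its reflection.

We obtain an equilibrium path with $v-c=O(1/N)$ for which $[\epsilon,1-\epsilon]$ is a finite union of cycles. Its overlap is at most $c(\epsilon)+1-v(1-\epsilon)\leq2\epsilon<1/\Lambda$. By Theorem \ref{thm_necessary}, it is strictly dominated.
\end{proof}

\end{document}
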